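\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,braket,framed}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SZK}{\mathsf{SZK}}
\newcommand{\QSZK}{\mathsf{QSZK}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bit}{\{0,1\}}
\newcommand{\crs}{\mathsf{crs}}
\newcommand{\cert}{\mathsf{cert}}
\newcommand{\com}{\mathsf{com}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\wi}{\mathsf{wi}}
\newcommand{\Setup}{\mathsf{Setup}}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Ver}{\mathsf{V}}
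\newcommand{\Del}{\mathsf{Del}}
\newcommand{\Cert}{\mathsf{Cert}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\Real}{\mathsf{Real}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\Lab}{\mathsf{Labels}}
\newcommand{\Chk}{\mathsf{Check}}
\newcommand{\View}{\mathsf{View}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\Both}{\mathsf{Both}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\negl}{\mathsf{negl}(\lambda)}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\reg}[1]{\mathrm{#1}}

\title{Certified-Everlasting NIZK Proofs\\ with Classical Certificates and Optimal Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider statistically sound non-interactive proofs for $\NP$ that a verifier can check and then certifiably delete. Such a proof is a certified-everlasting NIZK (CE-NIZK) if it is zero-knowledge and the verifier's state after an accepted deletion can be simulated statistically. Pappu (2025) proposed two constructions from learning with errors (LWE). One is in the common reference string (CRS) model and has quantum certificates. The other uses a number of shared EPR pairs that grows with the statement. We show the following.
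\begin{itemize}
\item Under LWE, a CRS and $O(\lambda)$ EPR pairs suffice for CE-NIZKs for $\NP$ with soundness error $2^{-\lambda}$, whatever the length of the statement. Certificates are classical.
\item This is optimal up to a constant factor for black-box simulation: with at most $\lambda/3$ pairs, only languages in $\QSZK$ have such proofs. The bound covers the CRS model. In particular, the earlier LWE instantiation in that model is incorrect unless $\NP\subseteq\QSZK$, and we identify the faulty step.
\item Without entanglement, one can still achieve certified-everlasting \emph{witness indistinguishability} with classical certificates. We obtain it in the CRS model from LWE, together with computational zero-knowledge. We also obtain it in the plain model from non-interactive witness-indistinguishable proofs and commitments, which answers a question of Pappu.
\end{itemize}
\end{abstract}

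\newpage
\tableofcontents
\newpage

\section{Introduction}

In a non-interactive zero-knowledge proof (NIZK) \cite{BFM88}, one message convinces a verifier that a statement is true and teaches it nothing else. Either guarantee can be made to hold against unbounded adversaries, but for $\NP$-complete languages one does not expect to have both \cite{For87,PS05}. A statistically sound proof is therefore a lasting risk for its sender, since the recipient may store it until the underlying assumption is broken.

\paragraph{Deleting a Proof.} A quantum proof can be destroyed in a way that its sender can check. Certified-everlasting zero-knowledge (CE-ZK) asks that once this check succeeds, whatever an efficient verifier has kept is statistically close to the output of an efficient simulator. Interactive proofs with statistical soundness and CE-ZK were given in \cite{HMNY22,BK23}. Pappu \cite{Pap25} introduced the non-interactive version, called CE-NIZK.

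\paragraph{Setup Models.} Two constructions appear in \cite{Pap25}. The first is in the common reference string (CRS) model. It relies on a classical NIZK with two additional properties, and its verifier deletes by sending back the entire quantum proof. The second has classical certificates, but the parties must share EPR pairs in advance, $\lambda$ for every hidden bit of an underlying proof. Classical certificates for the first construction were left open, as was a witness-indistinguishable analogue without setup.

\paragraph{How Much Entanglement is Needed?} EPR pairs must be distributed and stored before the statement is known, so it matters how many are required. We determine this number up to a constant factor for black-box simulation. It is linear in the logarithm of the inverse soundness error and independent of the statement.

\subsection{Contributions}

\begin{enumerate}
\item \emph{CE-NIZK from $O(\lambda)$ EPR Pairs.} We construct CE-NIZKs for $\NP$ with soundness error $2^{-\lambda}$, classical certificates and $O(\lambda)$ EPR pairs (Theorem~\ref{thm:epr}). The ingredients are a classical non-interactive witness-indistinguishable proof (NIWI), a commitment and a pseudorandom generator, all of which follow from LWE in the CRS model. If the ingredients need no CRS, then the EPR pairs are the entire setup.

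\item \emph{A Matching Lower Bound.} If a black-box CE-NIZK has $k$ EPR pairs and soundness error $\varepsilon$, and $4^k\varepsilon$ is negligible, then its language is in $\QSZK$ (Theorem~\ref{thm:lb}). The barrier in \cite{Pap25} concerns only ``deletion-resistant'' protocols. Ours places no condition on the protocol, and it applies to the CRS construction of \cite{Pap25} itself. We trace the conflict to one property of the classical NIZK used there (Proposition~\ref{prop:crs}). The EPR construction of \cite{Pap25} is not affected.

\item \emph{Classical Certificates without Entanglement.} We compile any NIWI into one with certified-everlasting witness indistinguishability and classical certificates, in the CRS model or the plain model (Theorem~\ref{thm:wi}). In the CRS model the proof can also be made computationally zero-knowledge, with zero-knowledge after deletion resting only on a pseudorandom generator (Corollary~\ref{cor:prg}). We also strengthen the conditional CRS theorem of \cite{Pap25}: certificates become classical, and security against superposition queries is no longer assumed (Corollary~\ref{cor:cond}).
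\end{enumerate}

\begin{center}\small
\begin{tabular}{lllll}
\hline
 & Setup & Certificate & After deletion & Assumption\\
\hline
\cite{Pap25} & CRS & quantum & ZK & implies $\NP\subseteq\QSZK$\\
\cite{Pap25} & CRS, $\poly(\lambda,|x|)$ pairs & classical & ZK & LWE\\
Theorem~\ref{thm:epr} & CRS, $O(\lambda)$ pairs & classical & ZK & LWE\\
Theorem~\ref{thm:epr} & $O(\lambda)$ pairs & classical & ZK & NIWI, commitments\\
Theorem~\ref{thm:wi} & CRS & classical & WI & LWE\\
Theorem~\ref{thm:wi} & none & classical & WI & NIWI, commitments\\
\hline
\end{tabular}
\end{center}

These results have two limitations. The lower bound does not cover non-black-box simulators, which the CRS definition in \cite{Pap25} permits but its construction does not use. Also, our proofs are quantum states of large polynomial size, whereas the EPR protocol of \cite{Pap25} sends a classical proof and uses only single-qubit measurements.

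\subsection{Related Work}

\paragraph{Certified-Everlasting Cryptography.} Certified deletion is due to Broadbent and Islam \cite{BI20}. Our deletion lemma follows the method of Bartusek and Khurana \cite{BK23}: purify the BB84 state, bound an efficiently testable bad event, and finish with the parity extractor of \cite{ABKK23}. Bartusek and Raizes \cite{BR24} replaced the parity by a linear code, and Chung, Huang, Hung and Yamada \cite{CHHY26} obtained constant-rate deletion. The encoding in \cite{CHHY26} includes a classical pad, which in our setting would let a cheating prover choose the value held by the EPR pairs. We therefore prove a constant-rate lemma without a pad, using coset coding \cite{OW84}. Kalai and Raizes \cite{KR26} obtain deletion with a classical sender, protecting against later key leakage rather than unbounded computation.

\paragraph{Quantum-Enabled NIZKs.} In the NIZKs of Abbaszadeh and Katz \cite{AK25}, a verifier that has deleted a proof cannot produce an accepting one. This guarantee is computational. \c{C}akan, Goyal and Raizes \cite{CGR24} achieve a simulation-based notion with a random oracle and give evidence against it in the plain model. Our lower bound applies even when the simulator chooses the CRS. It builds on the argument of Pass and shelat \cite{PS05} and the random-function verifier of Goldreich and Krawczyk \cite{GK96}. M\"uller-Quade and Unruh \cite{MU07} showed a related limitation of the CRS for classical, composable long-term security.

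\paragraph{Revocable Cryptography and Randomized Encodings.} States of the form $\ket{0,K_0}\pm\ket{1,K_1}$, deleted by a Hadamard measurement, were used for key leasing by Kitagawa, Morimae and Yamakawa \cite{KMY25}. Our strings $K_0,K_1$ are labels of a decomposable encoding \cite{FKN94} that is robust in the sense of non-interactive multiparty computation \cite{BGIKMP14,BKR17}. From \cite{Pap25} we take the ideas of verifying NIZK proofs in superposition over a BB84 state and of using two slots \cite{NY90,FLS99}. Deriving the bases of the EPR pairs from a short string, to permit a union bound, also follows \cite{Pap25,QRW19}.

\section{Technical Overview}

\subsection{Defining Certified-Everlasting NIZK}

The parties have a CRS and $k\ge0$ EPR pairs. The prover sends a quantum proof, and the verifier checks it and later returns a certificate. The security experiment outputs the verifier's remaining state if the certificate is accepted, and $\bot$ otherwise. CE-ZK says that this output can be sampled efficiently from the statement, up to negligible trace distance. Certified-everlasting witness indistinguishability (CE-WI) says that it does not depend on the witness, up to the same error. Equivalently, an unbounded simulator can sample it.

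\subsection{Non-Existence of Protocols with Little Entanglement}

A classical CRS cannot be deleted, so the simulator must give it the right distribution. A black-box simulator must also show the verifier an accepting proof under that CRS. For a false statement, soundness allows this only on a negligible fraction of reference strings. The simulated CRS is thus close to the real one on true statements and far from it on false ones, which places the language in $\QSZK$. Control over the verifier's $k$ EPR halves increases the probability of acceptance by a factor of at most $4^k$.

\begin{theorem}\label{thm:lb}
Suppose $\cL\in\NP$ has a CE-NIZK with black-box simulation, $k$ EPR pairs and soundness error $\varepsilon$, where $4^k\varepsilon$ is negligible. Then $\cL\in\QSZK$.
\end{theorem}

The inclusion $\NP\subseteq\QSZK$ is considered unlikely, and it fails relative to an oracle \cite{MW18}.

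\subsection{Classical Certificates in the CRS and Plain Models}

We store a witness in the standard-basis positions of a BB84 state. In \cite{Pap25}, each term $\ket z$ of such a state carries a proof $\pi^z$. This proof depends on all of $z$, and so the prover has to uncompute it before testing the Hadamard positions. We instead attach a label to each qubit separately, by $\ket{\beta}\mapsto\ket{\beta,K_{i,\beta}}$. The verifier can then measure everything in the Hadamard basis, and the prover can check the outcome using $K_{i,0}\oplus K_{i,1}$.

\paragraph{The Difficulty.} The labels selected by $z$ must prove that $z$ encodes a witness. At the same time, the deletion argument needs the bases to be hidden from a reduction that checks the certificate, and this reduction knows \emph{both} labels of every position. Garbled circuits offer no security in that situation.

\paragraph{A Product of Two Slots.} We use two BB84 blocks holding values $m^0,m^1$, and prove that $m^0$ satisfies a quadratic system $Q^0$ or $m^1$ satisfies $Q^1$. This is the same as
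\[
q_0(m^0)\,q_1(m^1)=0\qquad\text{for all }q_0\in Q^0,\ q_1\in Q^1 .
\]
Each product is a sum of terms that depend on four qubits. The labels reveal a masked value of each term, along with a NIWI of its correctness, and the masks cancel in the sum. If $m^1$ satisfies $Q^1$, then every product vanishes whatever block $0$ contains. In that case the masks hide the bases of block $0$ even from someone who has both labels of all its positions. This suffices, because the bad event for block $0$ does not involve the certificate of block $1$. Hence either slot can be changed while the other is valid.

\begin{theorem}\label{thm:wi}
Given the building blocks of Definition~\ref{def:blocks}, every language in $\NP$ has a CE-NIWI with classical certificates, soundness error $2^{-\lambda}$ and no EPR pairs. It uses a CRS only if the building blocks do. In particular, it exists in the CRS model under the polynomial hardness of LWE.
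\end{theorem}

\subsection{An Entanglement-Optimal Protocol in the Shared EPR Model}

For zero-knowledge, slot $0$ holds the witness and slot $1$ is a trapdoor. The qubits of block $1$ are the verifier's EPR halves, and $Q^1$ says that the $(2\lambda+1)$-bit value $m^1$ is zero. The bases are derived from a $\lambda$-bit seed. A real verifier's halves are maximally mixed, so with overwhelming probability no seed makes $m^1$ zero. The simulator prepares those halves itself and can set $m^1=0$. After deletion, this change is statistically undetectable.

\begin{theorem}\label{thm:epr}
Given the building blocks of Definition~\ref{def:blocks}, every language in $\NP$ has a CE-NIZK with classical certificates, straight-line simulation, soundness error $2^{-\lambda}$ and at most $C\lambda$ EPR pairs, for an absolute constant $C$. It uses a CRS only if the building blocks do. In particular, with a CRS it exists under the polynomial hardness of LWE.
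\end{theorem}

\begin{corollary}
Assume LWE and $\NP\not\subseteq\QSZK$. Then $O(\lambda)$ EPR pairs suffice for black-box CE-NIZKs for $\NP$ with soundness error $2^{-\lambda}$, and $\lambda/3$ pairs do not.
\end{corollary}

\subsection{Open Questions}

\begin{enumerate}
\item \emph{Non-Black-Box Simulation:} Can a simulator that uses the verifier's code achieve CE-ZK for $\NP$ in the CRS model?
\item \emph{Classical Proofs:} Can the number of EPR pairs be independent of the statement when the proof is a classical string?
\item \emph{Public Verification and $\mathsf{QMA}$:} Our certificates are checked with a secret key, and our languages are in $\NP$. The corresponding questions of \cite{Pap25} remain open.
\end{enumerate}

\section{Preliminaries}

\subsection{Notation}

The security parameter is $\lambda$. Statements have length bounded by a polynomial in $\lambda$ that is known to the setup. Honest algorithms and simulators are uniform. Adversaries are non-uniform quantum polynomial-time (QPT) algorithms with quantum advice. We write $\approx_c$ for indistinguishability by such adversaries and $\approx_s$ for negligible trace distance.

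A claim about all inputs refers to all sequences of inputs indexed by $\lambda$. By taking a worst-case sequence, one negligible bound covers every input. Such a claim can therefore be averaged over inputs chosen independently of the experiment. Arithmetic on bit strings is over $\F$, and $|e|$ denotes the Hamming weight of a vector $e$. For a statement $x$, $|x|$ is its length.

\subsection{Quantum Information}

An EPR pair is $(\ket{00}+\ket{11})/\sqrt2$. Measuring one half in the standard or Hadamard basis gives a uniform bit and leaves the other half in the corresponding basis state. For a string $v$, the operator $Z^v$ maps $\ket z$ to $(-1)^{v\cdot z}\ket z$, and it shifts the Hadamard basis by $v$. For a state $\Psi$ and a projector $P$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\|P\Psi\|_1=\|\Psi P\|_1\le\sqrt{\Tr[P\Psi]} .
\end{equation}

\begin{theorem}[\cite{Wat02,Wat09,SV03}]\label{thm:qsd}
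Let $D_0,D_1$ be uniform QPT samplers. Suppose that for all long enough $x$, the distance between $D_0(x)$ and $D_1(x)$ is at most $0.1$ if $x\in\cL$ and at least $0.9$ if $x\notin\cL$. Then $\cL\in\QSZK$. If the samplers are classical, then $\cL\in\SZK$.
\end{theorem}

\begin{theorem}[\cite{Zha12}]\label{thm:zha}
An algorithm making $\ell$ quantum queries has the same output distribution for a $2\ell$-wise independent function as for a uniformly random one.
\end{theorem}

\subsection{Cryptography Basics}

\begin{definition}[Building Blocks]\label{def:blocks}
We use three classical primitives.
\begin{itemize}
\item A \emph{pseudorandom generator} $G$ with $\lambda$-bit seeds and any required polynomial output length, secure against QPT adversaries.
\item A \emph{non-interactive commitment} $\Com$ with reference string $\crs_\com$. Except with probability $2^{-\lambda-2}$ over $\crs_\com$, no string opens to two different messages. Commitments to any two messages of equal length are computationally indistinguishable given $\crs_\com$.
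\item A \emph{NIWI proof} for $\NP$ with reference string $\crs_\wi$, a deterministic verifier, fixed-length proofs and negligible completeness error. Except with probability $2^{-\lambda-2}$ over $\crs_\wi$, no false statement has an accepting proof. For any statement and two witnesses, chosen independently of $\crs_\wi$, the two proofs are computationally indistinguishable given $\crs_\wi$.
\end{itemize}
We call $\crs=(\crs_\com,\crs_\wi)$ \emph{sound} if neither exception occurs. In the plain model both strings are empty.
\end{definition}

One-way functions give the generator \cite{HILL99} and, in the CRS model, the commitment \cite{Nao91}. Under the polynomial quantum hardness of LWE, $\NP$ has NIZKs in the CRS model with adaptive statistical soundness \cite{PS19,WWW25}, and a NIZK is a NIWI. Repetition with independent reference strings reduces the error to $2^{-\lambda-2}$. So LWE gives all three building blocks in the CRS model.

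We also need an asymptotically good code. The next statement follows by taking a subcode of a Justesen code.

\begin{theorem}[\cite{Jus72}]\label{thm:code}
There is a constant $C_0$ with the following property. For all $\tau\ge r\ge1$, one can compute in time $\poly(\tau)$ a matrix $A\in\F^{r\times t}$ of rank $r$, with $t\le C_0\tau$, whose row space has minimum distance greater than $2\tau$ and can be decoded from $\tau$ errors in polynomial time.
\end{theorem}

A \emph{quadratic system} is a nonempty list of polynomials of degree at most $2$ over $\F$. It is \emph{satisfied} by their common zeros. For $\cL\in\NP$, using one variable per wire and one equation per gate maps each $x$ to a system $Q_x$ that is satisfiable exactly when $x\in\cL$. Each witness $w$ efficiently yields a satisfying assignment $a(w)$.

\subsection{Certified Deletion of BB84 States}\label{sec:del}

A \emph{block} for $r$-bit values uses the matrix $A\in\F^{r\times t}$ of Theorem~\ref{thm:code} with $\tau=r+\lambda$. It has $2t$ positions, $I=[t]\times\bit$. A string $\theta\in\bit^t$ designates the positions $(j,\theta_j)$ as \emph{data} and the positions $(j,1-\theta_j)$ as \emph{checks}. For $z\in\bit^I$, let $z_\theta,z_{\bar\theta}\in\bit^t$ be its restrictions to the data and the checks, and put
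\[
\val_\theta(z)=Az_\theta .
\]
For $c\in\bit^t$, let $[c]_\theta\in\bit^I$ equal $c$ on the data and $0$ on the checks. The BB84 state $\ket y^\theta$ has $\ket{y_i}$ at each data position and $H\ket{y_i}$ at each check position. To \emph{encode} $m\in\F^r$, sample $s\gets\bit^\lambda$, set $\theta=G(s)$, sample $y$ uniformly subject to $\val_\theta(y)=m$, and prepare $\ket y^\theta$.

Let $\{\Gamma_s\}$ be a family of channels that can be implemented in QPT given $s$. We call it \emph{seed-hiding} if no QPT algorithm, given a uniform $s$ and one call to a channel, can distinguish $\Gamma_s$ from $\Gamma_{\tilde s}$ for an independent uniform $\tilde s$.

\begin{lemma}\label{lem:del}
Let $m,m'\in\F^r$, where $r=\poly(\lambda)$.
\begin{enumerate}
\item If $\{\Gamma_s\}$ is seed-hiding, then the outputs $\Gamma_s(\ket y^\theta)$ for encodings of $m$ and of $m'$ are computationally indistinguishable.
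\item Let $\Lambda_s$ be a channel that outputs a string $d\in\bit^I$ and a register $\reg E$. Suppose the family becomes seed-hiding when $\reg E$ is discarded. Let $\Exp(m)$ encode $m$, apply $\Lambda_s$ to $\ket y^\theta$, and output $\reg E$ if $d_{\bar\theta}=y_{\bar\theta}$ and $\bot$ otherwise. Then $\Exp(m)\approx_s\Exp(m')$.
\end{enumerate}
\end{lemma}

Nothing is assumed about $\reg E$. It may even contain $s$.

\begin{proof}
\emph{Part 1.} Replace $\Gamma_s$ by $\Gamma_{\tilde s}$. The seed $s$ now enters only through $\theta$, so we may replace $\theta$ by a uniform string. Averaged over $y$, the input to the channel is a classical string $z$ that is uniform subject to $\val_\theta(z)=m$. Averaged also over $\theta$, its density relative to the uniform distribution is
\[
\mathbb E_\theta\sum_{u\in\F^r}(-1)^{u\cdot m}(-1)^{[uA]_\theta\cdot z}.
\]
For a codeword $c=uA$, the string $[c]_\theta$ is uniform on a set of size $2^{|c|}$. These sets are disjoint for distinct $c$. The squares of the nonconstant Fourier coefficients therefore sum to $\sum_{c\ne0}2^{-|c|}\le2^{r-2\tau}\le2^{-2\lambda}$. By Parseval's identity and Cauchy--Schwarz, $z$ is within $2^{-\lambda}$ of uniform for every $m$.

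\medskip\noindent\emph{Part 2.} Assume $m\ne m'$. Let
\[
U=\{u\in\F^r:u\cdot(m+m')=0\},\qquad \cC_0=\{uA:u\in U\},
\]
and fix $u^*\notin U$ and $c^*=u^*A$.

\emph{Purification.} Let $\ket\Phi$ consist of $2t$ EPR pairs on registers $\reg C,\reg Z$. The projector on $\reg C$ onto the strings of value $m$ or $m'$ is
\begin{equation}\label{eq:proj}
\Pi_\theta=\frac1{|U|}\sum_{u\in U}(-1)^{u\cdot m}Z^{[uA]_\theta}.
\end{equation}
The unit vector $\ket{\Phi_\theta}=2^{(r-1)/2}\Pi_\theta\ket\Phi$ is a uniform superposition over an affine space, so it can be prepared efficiently from $\theta$. Sample $s$ into a register $\reg K$, prepare $\ket{\Phi_\theta}$ for $\theta=G(s)$, and apply $\Lambda_s$ to $\reg Z$, writing $d$ in a register $\reg D$. Call the resulting state $\Psi$.

Now measure the data positions of $\reg C$ in the standard basis and its check positions in the Hadamard basis, with outcome $y$. This measurement commutes with $\Lambda_s$. It thus yields an execution of $\Exp(m)$ or of $\Exp(m')$, each with probability $1/2$. The observable $O=(-1)^{u^*\cdot m}Z^{[c^*]_\theta}$ equals $+1$ in the first case and $-1$ in the second. Let $P$ be the projector onto $y_{\bar\theta}=d_{\bar\theta}$. It commutes with $O$. If $\sigma_m,\sigma_{m'}$ are the subnormalized states of $\reg E$ on acceptance in the two experiments, then
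\begin{equation}\label{eq:diff}
\sigma_m-\sigma_{m'}=2\,\Tr_{\reg{KCD}}[POP\,\Psi].
\end{equation}

\emph{Reduction to a bad event.} Consider instead measuring all of $\reg C$ in the Hadamard basis, and let $e$ be the sum of the outcome and $d$. Then $P$ projects onto $e_{\bar\theta}=0$. Write $P=P_{\rm good}+P_{\rm bad}$, where $P_{\rm good}$ further requires $e_\theta$ to be within distance $\tau$ of $\cC_0$. Put $\delta=\Tr[P_{\rm bad}\Psi]$.

Up to sign, $O$ shifts $e_\theta$ by $c^*$. If both $e_\theta$ and $e_\theta+c^*$ were within distance $\tau$ of $\cC_0$, then $c^*+\cC_0$ would contain a word of weight at most $2\tau$. This is impossible, as that coset consists of nonzero codewords. Hence $P_{\rm good}OP_{\rm good}=0$, and
\[
POP=P_{\rm bad}OP+P_{\rm good}OP_{\rm bad}.
\]
These operators act only on the registers that are traced out, so the partial trace is cyclic in them. Equations \eqref{eq:diff} and \eqref{eq:cs} give
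\[
\|\sigma_m-\sigma_{m'}\|_1\le2\|\Psi P_{\rm bad}\|_1+2\|P_{\rm bad}\Psi\|_1\le4\sqrt\delta .
\]
The probabilities of rejection differ by at most the same amount. So the trace distance between the experiments is at most $4\sqrt\delta$.

\emph{Bounding the bad event.} The quantity $\delta$ is the acceptance probability of the following test: prepare $\ket{\Phi_\theta}$, call the channel, measure $e$, and accept if $e$ is bad. The test ignores $\reg E$. It is efficient, since one can decode $e_\theta$ and check whether the result lies in $\cC_0$ and is within distance $\tau$. At negligible cost we may therefore replace $\Lambda_s$ by $\Lambda_{\tilde s}$, and then $\theta$ by a uniform string. Let $\delta'$ be the new acceptance probability.

Let $\Psi^*$ be the state obtained by applying $\Lambda_{\tilde s}$ to register $\reg Z$ of $\ket\Phi$. It is independent of $\theta$. The set of bad $e$ is invariant under shifts by $[c]_\theta$ for $c\in\cC_0$, so $P_{\rm bad}$ commutes with $\Pi_\theta$ by \eqref{eq:proj}. Thus
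\[
\delta'=2^{r-1}\,\mathbb E_\theta\Tr[P_{\rm bad}\Pi_\theta\Psi^*\Pi_\theta]\le2^{r-1}\,\mathbb E_\theta\Tr[P_{\rm bad}\Psi^*].
\]
In $\Psi^*$ the string $e$ is independent of $\theta$. A bad $e$ has $e_{\bar\theta}=0$ and $|e|>\tau$. For fixed $e$ we have $\Pr_\theta[e_{\bar\theta}=0]\le2^{-|e|}$. Indeed, the event is impossible if $e_{(j,0)}=e_{(j,1)}=1$ for some $j$, and otherwise it fixes $|e|$ bits of $\theta$. Therefore $\delta'\le2^{r-1-\tau}\le2^{-\lambda}$, and $\delta$ is negligible.
\end{proof}

\section{Certified-Everlasting NIZK and NIWI Proofs}

The following syntax includes both models of \cite{Pap25}.

\begin{definition}\label{def:proof}
A \emph{deletable proof system} for $\cL\in\NP$ with $k$ EPR pairs has five efficient algorithms. The halves of the pairs are held in the prover's register $\reg P$ and the verifier's register $\reg V$.
\begin{itemize}
\item $\Setup(1^\lambda)\to\crs$ outputs a classical string.
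\item $\Pro(\crs,\reg P,x,w)\to(\sigma,\rho_\Pro)$ outputs a quantum proof and a private state.
\item $\Ver(\crs,\reg V,x,\sigma)\to(b,\rho_\Ver)$ outputs a decision and a residual state.
\item $\Del(\rho_\Ver)\to\cert$ outputs a certificate, which in general may be quantum.
\item $\Cert(\rho_\Pro,\cert)\to\top/\bot$ checks the certificate.
\end{itemize}
\emph{Completeness} and \emph{deletion correctness} require that $\Ver$ and $\Cert$, respectively, accept with probability $1-\negl$ in an honest execution with a valid witness. The \emph{soundness error} is at most $\varepsilon$ if, for every $x\notin\cL$, no unbounded prover holding $\crs$ and $\reg P$ makes $\Ver$ accept with probability above $\varepsilon$. We require $\varepsilon$ to be negligible.
\end{definition}

The CRS model is the case $k=0$. In the plain model $\crs$ is also empty.

\begin{definition}\label{def:sec}
The experiment $\Real(\Ver^*,x,w)$ runs $\Setup$ and $\Pro$, and then $\Ver^*(\crs,\reg V,x,\sigma)$, which outputs $\cert$ and a register $\reg B$. It outputs $\reg B$ if $\Cert$ accepts and $\bot$ otherwise.
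\begin{itemize}
\item The system is a \emph{CE-NIWI} if two conditions hold for all $x\in\cL$ and witnesses $w,w'$. First, the views $(\crs,\reg V,\sigma)$ for $w$ and $w'$ are computationally indistinguishable. Second (CE-WI), $\Real(\Ver^*,x,w)\approx_s\Real(\Ver^*,x,w')$ for every QPT $\Ver^*$.
\item It is a \emph{CE-NIZK} if two conditions hold. First, some QPT algorithm given only $x$ outputs a view computationally indistinguishable from $(\crs,\reg V,\sigma)$. Second (CE-ZK), every QPT $\Ver^*$ has a QPT simulator with $\Sim(x)\approx_s\Real(\Ver^*,x,w)$. Both are required for all $x\in\cL$ and witnesses $w$.
\end{itemize}
\end{definition}

To define black-box simulation, describe $\Ver^*$ by an efficiently implementable unitary on its input and work registers, with any advice placed in the work register. Simulation is \emph{black-box} if a single simulator works for all $\Ver^*$, given these registers and (controlled) oracle access to the unitary and its inverse. Its running time is polynomial in $\lambda$ and the size of the registers. It is \emph{straight-line} if it prepares $(\crs,\reg V,\sigma,\rho_\Pro)$ from $x$, runs $\Ver^*$ once, and finishes as $\Real$ does. The simulators in \cite{Pap25} and in this paper are straight-line.

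\section{Certified-Everlasting Proofs in the CRS Model}

\subsection{Impossibility of Black-Box CE-NIZKs}

We first examine the hypothesis of the CRS construction in \cite{Pap25}. A classical NIZK has \emph{statistical CRS indistinguishability} if its simulator outputs $(\crs',\pi')\gets\Sim(x)$ such that, for $x\in\cL$, both $(\crs',\pi')\approx_c(\crs,\pi)$ and $\crs'\approx_s\crs$. The argument of \cite{PS05} already applies to this notion.

\begin{proposition}\label{prop:crs}
If $\cL$ has a statistically sound NIZK with statistical CRS indistinguishability, then $\cL\in\QSZK$. If the simulator is classical, then $\cL\in\SZK$.
\end{proposition}

\begin{proof}
Set $\lambda=|x|$. Let $D_0(x)$ be a real CRS. Let $D_1(x)$ run $\Sim(x)$ and output $\crs'$ if $\pi'$ is accepted under $\crs'$, and $\bot$ otherwise. If $x\in\cL$, then $\pi'$ is accepted with overwhelming probability by completeness and zero-knowledge, so $D_1\approx_sD_0$. If $x\notin\cL$, then $D_1$ outputs either $\bot$ or a string under which $x$ has an accepting proof. By soundness, $D_0$ does so with negligible probability. Apply Theorem~\ref{thm:qsd}.
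\end{proof}

\begin{remark}
Section~3.4 of \cite{Pap25} claims this property for the NIZK obtained from the compiler of \cite{QRW19}. The simulated CRS is said to be uniform because it is masked by a uniform hidden-bit string output by the hidden-bits simulator. However, that simulator outputs only the \emph{opened} bits. Its guarantee gives no way to sample the other bits so that the whole string is uniform. Since the simulator is classical, the claim would imply $\NP\subseteq\SZK$ under LWE, and hence a collapse of the polynomial hierarchy \cite{For87,BHZ87}.
\end{remark}

We now show that changing the construction does not help.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Fix $x$, set $\lambda=|x|$, and let $\eta=4^k\varepsilon$. Write $\Ver$ on statement $x$ as a unitary $W$, controlled on $\crs$, followed by measurement of a decision qubit. Here $W$ acts on $\reg V$, the proof register $\reg S$, and an ancilla $\reg N$ that starts at zero. Let $\Pi_0$ project onto $\reg N=0$, and let $\Pi_1=W^\dagger\Pi_{\rm acc}W$, where $\Pi_{\rm acc}$ projects onto acceptance. For fixed $\crs$,
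\[
\mu(\crs)=\|\Pi_1\Pi_0\|^2
\]
is the largest acceptance probability of any state on $\reg{VS}$. Call $\crs$ \emph{good} if $\mu(\crs)\le\sqrt\eta$.

\paragraph{Most Strings are Good if $x\notin\cL$.} A cheating prover can prepare an optimal state on $\reg{V'S}$, measure $\reg{V'P}$ in the Bell basis, and send $\reg S$. With probability $4^{-k}$ this teleports $\reg V'$ into $\reg V$ with no correction needed. Hence $\mathbb E[\mu(\crs)]\le\eta$, and $\crs$ is good with probability at least $1-\sqrt\eta$.

\paragraph{The Verifier.} Let $h$ map reference strings to $\bit^\lambda$. We want a verifier that releases $h(\crs)$ only on an accepting proof, even if the simulator tampers with its ancillas. We use a commutator, as in \cite{Bar89}.

Add a qubit $\reg F$ and a $\lambda$-qubit register $\reg T$, both initially zero. Let $X$ flip $\reg F$, and let $Y_h$ add $h(\crs)$ to $\reg T$ when $\reg F=1$. Define
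\[
M_0=\Id+\Pi_0\otimes(X-\Id),\qquad M_1=\Id+\Pi_1\otimes(Y_h-\Id),\qquad R_h=(M_1M_0)^2 .
\]
The operators $M_0,M_1$ are efficient unitary involutions. The verifier $\Ver^*_{x,h}$ has $x$ and $h$ hardwired. It applies $R_h$, runs $\Ver$ and $\Del$ honestly, and outputs $\cert$ and $\reg B=(\crs,\reg T)$.

The sizes of its registers do not depend on $h$, so one polynomial $\ell$ bounds the number of queries of the simulator. Let $D_0(x)$ be a real CRS. Let $D_1(x)$ draw $h$ from a $(4\ell+2)$-wise independent family, run the simulator with $\Ver^*_{x,h}$, and measure its output. If the result has the form $(\crs,h(\crs))$, then $D_1$ outputs $\crs$, and otherwise it outputs $\bot$. Both samplers are uniform QPT.

\paragraph{True Statements.} In a real execution, the purified state is fixed by $\Pi_0$. By completeness it is fixed by $\Pi_1$ up to negligible error. So up to negligible error $R_h$ acts as $(Y_hX)^2$, which writes $h(\crs)$ in $\reg T$ and changes nothing else. By deletion correctness, $\Real(\Ver^*_{x,h},x,w)$ is then negligibly close to $(\crs,h(\crs))$ for a real $\crs$. CE-ZK gives $D_1(x)\approx_sD_0(x)$.

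\paragraph{False Statements.} For a good $\crs$, since $M_0$ and $M_1$ are involutions,
\begin{align*}
\|R_h-\Id\|&=\|M_1M_0-M_0M_1\|\\
&=\|\Pi_1\Pi_0\otimes(Y_h-\Id)(X-\Id)-\Pi_0\Pi_1\otimes(X-\Id)(Y_h-\Id)\|\le8\eta^{1/4}.
\end{align*}
The sampler $D_1$ makes at most $2\ell+1$ queries to $h$, so by Theorem~\ref{thm:zha} we may take $h$ to be uniformly random. The operator $R_h$ is block diagonal in $\crs$. Replacing its good blocks by the identity changes any output probability by at most $8\ell\eta^{1/4}$. After this change, the simulator's output is independent of the values of $h$ on good strings. Therefore
\[
\Pr[D_1(x)\text{ is a good string}]\le2^{-\lambda}+8\ell\eta^{1/4}=\negl .
\]
Since $D_0(x)$ is good with probability at least $1-\sqrt\eta$, the two distributions are at distance $1-\negl$. Theorem~\ref{thm:qsd} completes the proof.
\end{proof}

\subsection{The Two-Slot Construction}\label{sec:two}

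Let $Q^0,Q^1$ be quadratic systems in $r_0$ and $r_1$ variables. For $b\in\bit$, take a block for $r_b$-bit values as in Section~\ref{sec:del}, with position set $I_b$. The sets $I_0,I_1$ are disjoint. Let $\mathcal P_b$ be the set of two-element subsets of $I_b$.

\paragraph{Local Terms.} Fix a seed $s_b$ and let $\theta^b=G(s_b)$. For $q\in Q^b$, the function $q(\val_{\theta^b}(z))$ has degree at most $2$ in $z$. Assigning each monomial to the first pair that contains its variables gives
\begin{equation}\label{eq:local}
q(\val_{\theta^b}(z))=\sum_{p\in\mathcal P_b}f^b_{q,p}(z|_p),
\end{equation}
where the functions $f^b_{q,p}:\bit^p\to\F$ are efficiently computable from $s_b$.

\paragraph{Programs.} A \emph{cell} is a tuple $\gamma=(q_0,q_1,p_0,p_1)$ with $q_b\in Q^b$ and $p_b\in\mathcal P_b$. An \emph{entry} is a tuple $\iota=(\gamma,\alpha_0,\alpha_1)$ with $\alpha_b\in\bit^{p_b}$. There are polynomially many entries. A \emph{program} $D$ consists of seeds $s_0,s_1$ and of masks $g^b_\gamma:\bit^{p_b}\to\F$, for all $b$ and $\gamma$, that satisfy
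\begin{equation}\label{eq:mask}
\sum_{p_{1-b}\in\mathcal P_{1-b}}g^b_{(q_0,q_1,p_0,p_1)}(\alpha)=0\qquad\text{for all }b,\ q_0,\ q_1,\ p_b,\ \alpha .
\end{equation}
The value of an entry under $D$ is
\[
T_D(\iota)=f^0_{q_0,p_0}(\alpha_0)\,f^1_{q_1,p_1}(\alpha_1)+g^0_\gamma(\alpha_0)+g^1_\gamma(\alpha_1).
\]
Strings $z^0\in\bit^{I_0}$ and $z^1\in\bit^{I_1}$ \emph{select} in each cell the entry with $\alpha_b=z^b|_{p_b}$. By \eqref{eq:local} and \eqref{eq:mask}, for all $q_0,q_1$,
\begin{equation}\label{eq:sum}
\sum_{p_0,p_1}T_D\big(\gamma,z^0|_{p_0},z^1|_{p_1}\big)=q_0(\val_{\theta^0}(z^0))\cdot q_1(\val_{\theta^1}(z^1)).
\end{equation}

\paragraph{Statements.} Given commitments $\com_*,\com_0,\com_1$, an entry $\iota$ and a bit $v$, the $\NP$ statement $\varphi_{\iota,v}$ asserts that at least one of the following holds.
\begin{description}
\item[$\Sel$:] $\com_*$ opens to a bit $\beta$, and $\com_\beta$ opens to a program $D$ with $T_D(\iota)=v$.
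\item[$\Both$:] $\com_0$ and $\com_1$ open to programs $D_0,D_1$ with $T_{D_0}(\iota)=T_{D_1}(\iota)=v$.
\end{description}
A witness consists of the two openings named in the clause it uses.

\begin{framed}
\begin{center}\textbf{Two-Slot Proof for $(Q^0,Q^1)$}\end{center}

\noindent\underline{$\Setup(1^\lambda)$:} Output $\crs=(\crs_\com,\crs_\wi)$.

\medskip\noindent\underline{$\Lab(\crs,s_0,s_1)$:}
\begin{enumerate}
\item Sample masks uniformly subject to \eqref{eq:mask}, obtaining a program $D$. Compute $\com_*\gets\Com(0)$, $\com_0\gets\Com(D)$ and $\com_1\gets\Com(D)$.
\item For every entry $\iota$, set $v_\iota=T_D(\iota)$ and compute a NIWI proof $\pi_\iota$ of $\varphi_{\iota,v_\iota}$ using clause $\Both$.
\item Split each $(v_\iota,\pi_\iota)$ into four random XOR shares, one for each position in $p_0\cup p_1$.
\item For each position $i$ and bit $\beta$, let $K_{i,\beta}$ list, in a fixed order, the shares of position $i$ in all entries that assign $\beta$ to $i$. Output the commitments and the labels $K_{i,\beta}$.
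\end{enumerate}

\noindent\underline{$\Pro(\crs,m^0,m^1)$:}
\begin{enumerate}
\item For $b\in\bit$, encode $m^b$ in block $b$, obtaining $s_b,\theta^b,y^b$ and a BB84 state.
\item Run $\Lab(\crs,s_0,s_1)$. Apply the isometry $J_i:\ket\beta\mapsto\ket{\beta,K_{i,\beta}}$ to the qubit at each position $i$.
\item The proof $\sigma$ is the resulting state with the three commitments. The private state $\rho_\Pro$ consists of $\theta^0,\theta^1,y^0,y^1$ and the labels.
\end{enumerate}

\noindent\underline{$\Ver(\crs,\sigma)$:} Read the commitments. Perform the two-outcome projective measurement given by the following predicate $\Chk$ on basis strings $(z_i,K_i)_i$. Output the outcome and the remaining state.
\begin{enumerate}
\item For each entry $\iota$ selected by the bits $z_i$, recover $(v_\iota,\pi_\iota)$ from its four shares. Require that $\pi_\iota$ is an accepting proof of $\varphi_{\iota,v_\iota}$.
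\item For each $(q_0,q_1)$, require that the selected values $v_\iota$ sum to $0$.
\end{enumerate}

\noindent\underline{$\Del(\rho_\Ver)$:} For each position $i$, measure its qubit and label in the Hadamard basis to obtain $\cert_i$. Output $(\cert_i)_i$.

\medskip\noindent\underline{$\Cert(\rho_\Pro,\cert)$:} Compute $d_i=\cert_i\cdot(1,K_{i,0}+K_{i,1})$. Accept if $d_i=y^b_i$ at every check position $i$ of each block $b$.
\end{framed}

\begin{lemma}[Correctness]\label{lem:corr}
If $m^0$ satisfies $Q^0$ or $m^1$ satisfies $Q^1$, then $\Ver$ and $\Cert$ accept with probability $1-\negl$.
\end{lemma}

\begin{proof}
All the statements $\varphi_{\iota,v_\iota}$ are true and there are polynomially many. So all the $\pi_\iota$ are accepting, except with negligible probability. Every basis string in the support of the proof has $\val_{\theta^b}(z^b)=m^b$ for both $b$, and so passes $\Chk$ by \eqref{eq:sum}. Thus $\Ver$ accepts and leaves the state unchanged. A check position holds $(\ket{0,K_{i,0}}+(-1)^{y^b_i}\ket{1,K_{i,1}})/\sqrt2$. The Hadamard transform of this state is supported on the strings $\cert_i$ with $d_i=y^b_i$.
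\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
Let $\crs$ be sound and let the commitments be arbitrary. If $\Chk$ accepts a basis string with bits $(z^0,z^1)$, then $\val_{G(s)}(z^b)$ satisfies $Q^b$ for some $b\in\bit$ and some $s\in\bit^\lambda$.
\end{lemma}

\begin{proof}
Let $\beta$ be the unique bit to which $\com_*$ opens, or $0$ if there is none. Every selected statement $\varphi_{\iota,v_\iota}$ is true. Either of its clauses implies that $\com_\beta$ opens to a program $D$ with $T_D(\iota)=v_\iota$. By binding, this is the same $D$ for all $\iota$. By \eqref{eq:sum}, with the seeds of $D$, all the products $q_0(\val_{\theta^0}(z^0))\,q_1(\val_{\theta^1}(z^1))$ vanish. If both systems had a violated equation, one product would equal $1$.
\end{proof}

The next lemma is what makes classical certificates possible. For $z\in\bit^{I_{1-b}}$, let $\View_b(s_0,s_1,z)$ consist of a fresh $\crs$ and the following outputs of $\Lab(\crs,s_0,s_1)$: the commitments, \emph{both} labels of each $i\in I_b$, and the label $K_{i,z_i}$ of each $i\in I_{1-b}$.

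\begin{lemma}[Seed Hiding]\label{lem:hide}
Suppose $\val_{G(s_{1-b})}(z)$ satisfies $Q^{1-b}$. Then replacing $s_b$ by any other seed $\tilde s_b$ in $\View_b(s_0,s_1,z)$ gives a computationally indistinguishable distribution.
\end{lemma}

\begin{proof}
By symmetry, take $b=0$. Call an entry \emph{open} if $\alpha_1=z|_{p_1}$. Every other entry has a share outside the view, so its shares in the view are uniform and independent of everything else. The view can therefore be sampled efficiently from $\crs$, the commitments, and the pairs $(v_\iota,\pi_\iota)$ of the open entries. It suffices to consider these.

\emph{The values.} Let $\tilde f^0$ denote the local terms for the seed $\tilde s_0$. Given a program $D$ with seeds $(s_0,s_1)$, define $\tilde D$ to have seeds $(\tilde s_0,s_1)$, the same masks $g^1$, and
\[
\tilde g^0_\gamma(\alpha)=g^0_\gamma(\alpha)+\big(f^0_{q_0,p_0}(\alpha)+\tilde f^0_{q_0,p_0}(\alpha)\big)\,f^1_{q_1,p_1}(z|_{p_1}).
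\]
By \eqref{eq:local} and the hypothesis, $\sum_{p_1}f^1_{q_1,p_1}(z|_{p_1})=0$ for every $q_1$. Hence $\tilde g^0$ satisfies \eqref{eq:mask}. The map $g^0\mapsto\tilde g^0$ is a translation of the space of valid masks, so it preserves the uniform distribution. Substitution gives $T_{\tilde D}(\iota)=T_D(\iota)$ for every open entry.

\emph{The commitments and proofs.} Fix such a pair $D,\tilde D$. In the following hybrids, proofs are generated only for open entries, and the values $v_\iota$ never change.
\begin{center}
\begin{tabular}{c|ccccccccc}
Hybrid&0&1&2&3&4&5&6&7&8\\\hline
$\com_*$&0&0&0&0&1&1&1&1&0\\
$\com_0$&$D$&$D$&$D$&$D$&$D$&$D$&$\tilde D$&$\tilde D$&$\tilde D$\\
$\com_1$&$D$&$D$&$\tilde D$&$\tilde D$&$\tilde D$&$\tilde D$&$\tilde D$&$\tilde D$&$\tilde D$\\
Clause&$\Both$&$\Sel$&$\Sel$&$\Both$&$\Both$&$\Sel$&$\Sel$&$\Both$&$\Both$
\end{tabular}
\end{center}
All the witnesses are valid, because $D$ and $\tilde D$ agree on open entries. Each step into an odd-numbered hybrid changes the witnesses of polynomially many statements, which are independent of $\crs_\wi$. It is indistinguishable by witness indistinguishability, applied to one proof at a time. Each step into an even-numbered hybrid changes one commitment whose opening no proof uses, and is indistinguishable by hiding. Averaged over the masks, Hybrids $0$ and $8$ give the two views.
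\end{proof}

Let $\Real(\Ver^*;m^0,m^1)$ be the experiment of Definition~\ref{def:sec} with prover $\Pro(\crs,m^0,m^1)$.

\begin{theorem}[Slot Switching]\label{thm:switch}
Suppose $m^{1-b}$ satisfies $Q^{1-b}$, and replace $m^b$ by an arbitrary $\tilde m^b$. Then the two distributions of $(\crs,\sigma)$ are computationally indistinguishable. For every QPT $\Ver^*$, the two outputs of $\Real$ are statistically close.
\end{theorem}

\begin{proof}
We define two channels that act on the $|I_b|$ qubits of block $b$.
\begin{itemize}
\item $\Gamma_s$ samples $\crs$, encodes $m^{1-b}$ in block $1-b$, and runs $\Lab$ with $s_b=s$. It applies the maps $J_i$ to its input and to block $1-b$, and outputs $(\crs,\sigma)$.
\item $\Lambda_s$ does the same and then runs $\Ver^*$. It computes the bits $d_i$ as $\Cert$ does, and outputs $d=(d_i)_{i\in I_b}$. It sets $\reg E=\reg B$ if all checks in block $1-b$ pass, and $\reg E=\bot$ otherwise.
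\end{itemize}
On an encoding of $m^b$ with seed $s$, the channel $\Gamma_s$ produces the real proof. The experiment $\Exp(m^b)$ of Lemma~\ref{lem:del} for $\Lambda_s$ is exactly $\Real(\Ver^*;m^0,m^1)$. By that lemma, it remains to show that $\Gamma_s$ is seed-hiding, and that $\Lambda_s$ is seed-hiding once $\reg E$ is discarded.

In both cases, the check bits of $y^{1-b}$ are used only to prepare block $1-b$. Averaging over them turns that block into a mixture of basis states $\bigotimes_i\ket{z_i,K_{i,z_i}}$, where $z$ is uniform subject to $\val_{\theta^{1-b}}(z)=m^{1-b}$. So each channel can be implemented by sampling $s_{1-b}$ and $z$, and then using only $\View_b(s_0,s_1,z)$. In particular, the view contains the labels needed to apply $J_i$ and to compute $d_i$ for $i\in I_b$.

Every such $z$ meets the hypothesis of Lemma~\ref{lem:hide}. That lemma holds for all fixed seeds against non-uniform adversaries, and hence against a distinguisher that knows $s$. Both families are therefore seed-hiding.
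\end{proof}

\subsection{CE-NIWI and its Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:wi}]
Use the two-slot proof with $Q^0=Q^1=Q_x$ and $m^0=m^1=a(w)$. Lemma~\ref{lem:corr} gives completeness and deletion correctness. If $\crs$ is sound and $x\notin\cL$, then $\Chk$ rejects every basis string by Lemma~\ref{lem:sound}, so $\Ver$ rejects every state. For witnesses $w,w'$, apply Theorem~\ref{thm:switch} twice:
\[
(a(w),a(w))\ \longrightarrow\ (a(w),a(w'))\ \longrightarrow\ (a(w'),a(w')).
\]
In each step the unchanged slot satisfies $Q_x$. This gives both computational and certified-everlasting witness indistinguishability.
\end{proof}

Theorem~\ref{thm:lb} stands in the way of statistical simulation in the CRS model. The transformation of \cite{FLS99} confines the remaining gap to a single pseudorandom string. Its generator and seed length can be chosen independently of the NIWI.

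\begin{corollary}\label{cor:prg}
Assume the building blocks, and let $G':\bit^\kappa\to\bit^{2\kappa}$ be a pseudorandom generator with $\lambda\le\kappa\le\poly(\lambda)$. Every $\cL\in\NP$ has a CE-NIWI in the CRS model with classical certificates that is also computationally zero-knowledge. Moreover, it has a straight-line simulator with the following property. For any QPT $\Ver^*$, an algorithm of any complexity that distinguishes $\Real(\Ver^*,x,w)$ from the simulation with advantage $\alpha$ yields a distinguisher for $G'$ with advantage $\alpha-\negl$, at an additive polynomial cost.
\end{corollary}

\begin{proof}
Add a uniform $u\in\bit^{2\kappa}$ to the CRS, and use Theorem~\ref{thm:wi} to prove that $x\in\cL$ or $u$ is in the image of $G'$. The soundness error grows by at most $2^{-\kappa}$, and the CE-NIWI properties are inherited. The simulator sets $u=G'(\xi)$ for a uniform $\xi$ and uses $\xi$ as its witness. Computational zero-knowledge follows by first changing $u$ and then the witness.

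Let $E(u)$ be the real experiment with a given $u$, which is a QPT procedure. For uniform $u$ it is $\Real(\Ver^*,x,w)$. By CE-WI, $E(G'(\xi))$ is statistically close to the simulation. Composing the given algorithm with $E$ therefore distinguishes $G'$ from uniform.
\end{proof}

We also record the strengthening of the conditional theorem of \cite{Pap25}. By Proposition~\ref{prop:crs}, its hypothesis can hold only for languages in $\QSZK$.

\begin{corollary}\label{cor:cond}
Assume the building blocks. If $\cL\in\NP$ has a statistically sound NIZK with a deterministic verifier and statistical CRS indistinguishability, then $\cL$ has a CE-NIZK in the CRS model with classical certificates.
\end{corollary}

\begin{proof}
Add a reference string $\crs_{\rm in}$ of the NIZK to the CRS. The prover computes a NIZK proof $\pi$ of $x$. It uses $\pi$ as the witness in a CE-NIWI for the statement that $x$ has an accepting proof under $\crs_{\rm in}$. For $x\notin\cL$, this statement is false with overwhelming probability, which gives soundness.

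The simulator uses $(\crs',\pi')\gets\Sim(x)$ in place of $(\crs_{\rm in},\pi)$, which gives computational zero-knowledge. For CE-ZK, first replace $\crs_{\rm in}$ by $\crs'$ while still computing $\pi$ from $w$. This change is statistically negligible. Both $\pi$ and $\pi'$ are now accepting except with negligible probability, so CE-WI lets us replace the first by the second.
\end{proof}

\section{CE-NIZK in the Shared EPR Model}

\subsection{Construction from any NIWI}

\begin{framed}
\begin{center}\textbf{CE-NIZK with $O(\lambda)$ EPR Pairs}\end{center}

\noindent\underline{Parameters:} Use the two-slot proof with $Q^0=Q_x$ and $r_1=2\lambda+1$. Let $Q^1$ list the $r_1$ coordinate functions, so that only $m^1=0$ satisfies it. The parties share one EPR pair $(\reg P_i,\reg V_i)$ for each $i\in I_1$. The number of pairs is $|I_1|\le2C_0(3\lambda+1)$.

\medskip\noindent\underline{$\Pro(\crs,\reg P,x,w)$:}
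\begin{enumerate}
\item Encode $a(w)$ in block $0$. Sample $s_1\gets\bit^\lambda$, set $\theta^1=G(s_1)$, and run $\Lab(\crs,s_0,s_1)$.
\item Apply $J_i$ to each qubit of block $0$.
\item For each $i\in I_1$, apply $J_i$ to $\reg P_i$, placing the label in a new register $\reg L_i$. Measure $\reg P_i$ in the standard basis if $i$ is a data position of $\theta^1$, and in the Hadamard basis otherwise. Call the outcome $y^1_i$.
\item The proof consists of the commitments, block $0$ with its labels, and the registers $\reg L_i$. The state $\rho_\Pro$ is as in Section~\ref{sec:two}.
\end{enumerate}

\noindent\underline{$\Setup,\Ver,\Del,\Cert$:} As in Section~\ref{sec:two}, with $(\reg V_i,\reg L_i)$ serving as position $i\in I_1$.
\end{framed}

\subsection{Proof of Theorem~\ref{thm:epr}}

After $J_i$ is applied, the registers $\reg P_i,\reg V_i,\reg L_i$ hold
\[
\tfrac1{\sqrt2}\big(\ket0\ket{0,K_{i,0}}+\ket1\ket{1,K_{i,1}}\big).
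\]
In either basis, the outcome $y^1_i$ is uniform and independent of the seeds and labels. The registers $(\reg V_i,\reg L_i)$ are left in the state $J_i\ket{y^1_i}$ at a data position and $J_iH\ket{y^1_i}$ at a check position. Since the matrix of block $1$ has full rank, sampling a uniform $y^1$ is the same as sampling a uniform $M\in\F^{r_1}$ and then a uniform $y^1$ of value $M$. Hence $(\crs,\reg V,\sigma,\rho_\Pro)$ is distributed exactly as in the two-slot proof with
\[
(m^0,m^1)=(a(w),M),\qquad M\gets\F^{r_1}.
\]

\paragraph{Completeness and Deletion Correctness.} Both follow from Lemma~\ref{lem:corr}, since $a(w)$ satisfies $Q^0$.

\paragraph{Computational Zero-Knowledge.} The simulator samples a real $\crs$ and runs the two-slot prover on $(m^0,m^1)=(0,0)$. It supplies the first qubit of each position of block $1$ as the register $\reg V$, and the rest as $\sigma$. This requires only $x$. Consider the hybrids
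\[
(a(w),M)\ \longrightarrow\ (a(w),0)\ \longrightarrow\ (0,0).
\]
In the first step, slot $0$ is unchanged and satisfies $Q^0$. We apply Theorem~\ref{thm:switch} for each $M$ and average. In the second step, slot $1$ is unchanged and satisfies $Q^1$, so Theorem~\ref{thm:switch} applies again. The real and simulated views are thus computationally indistinguishable.

\paragraph{Certified-Everlasting Zero-Knowledge.} The simulator prepares the same view, runs $\Ver^*$ once, and applies $\Cert$. It outputs $\reg B$ or $\bot$ accordingly. The statistical part of Theorem~\ref{thm:switch}, applied to the same two steps, gives
\[
\Real(\Ver^*,x,w)=\mathbb E_M\,\Real(\Ver^*;a(w),M)\approx_s\Real(\Ver^*;a(w),0)\approx_s\Real(\Ver^*;0,0).
\]
The last expression is the simulator's output.

\paragraph{Statistical Soundness.} Define
\[
\mathcal B=\big\{z\in\bit^{I_1}:\ \val_{G(s)}(z)=0\text{ for some }s\in\bit^\lambda\big\}.
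\]
Each seed contributes a $2^{-r_1}$ fraction of the strings, so $\mathcal B$ has density at most $2^{\lambda-r_1}=2^{-\lambda-1}$.

Let $x\notin\cL$ and fix an unbounded prover. The verifier's test is diagonal in the standard basis, so its acceptance probability is unchanged if all its registers are first measured in that basis. The prover never acts on $\reg V$, which therefore stays maximally mixed. Its outcome $z^1$ is uniform. If $\crs$ is sound and the verifier accepts, then Lemma~\ref{lem:sound} forces $z^1\in\mathcal B$, because $Q_x$ is unsatisfiable. Hence
\[
\Pr[\Ver\text{ accepts}]\le\Pr[\crs\text{ is not sound}]+\Pr[z^1\in\mathcal B]\le2^{-\lambda-1}+2^{-\lambda-1}=2^{-\lambda}.
\]
Neither event depends on $x$, so the bound also holds when the prover chooses the false statement adaptively. This proves Theorem~\ref{thm:epr}.\hfill$\square$

\end{document}
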